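\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The mod-Gaussian central limit problem]{Mod-Gaussian convergence: the central limit problem for independent summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the mod-Gaussian convergence of sums of small independent random variables, assuming only that some power of their truncated variances has bounded sums. We determine all limiting functions, and we show that the criterion fails as soon as powers are replaced by a smaller function. This extends the criterion of Jacod, Kowalski and Nikeghbali beyond infinitely divisible laws, and supplies a quartic term missing from it. For weighted sums of identically distributed variables the assumption holds automatically, which leads to a complete description of the domains of attraction.
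\end{abstract}

\maketitle

\section{Introduction}

The central limit problem asks when sums of many small independent random variables converge in law, and what the limits are. By the theorems of Khintchine and Gnedenko (see \cite{GK}), the limits are the infinitely divisible laws, and convergence is decided by the tails of the summands and two truncated moments. Prompted by the work of Keating and Snaith \cite{KS} on random matrices, Jacod, Kowalski and Nikeghbali \cite{JKN} proposed to remove a Gaussian factor, possibly of unbounded variance, before passing to the limit.

\begin{defn}[\cite{JKN}]
Real random variables $Z_N$ \emph{converge in the mod-Gaussian sense}, with parameters $\beta_N\in\RR$, $\gamma_N\geq0$ and limiting function $\Phi$, if $\Phi$ is continuous at $0$ and
\begin{equation}\label{M}
e^{-iu\beta_N+u^2\gamma_N/2}\E[e^{iuZ_N}]\to\Phi(u)
\end{equation}
for every real $u$. The convergence is \emph{strong} if it is locally uniform.
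\end{defn}

They found a third moment condition which is sufficient for logarithmic means \cite[Th.~3.1]{JKN}, and a criterion for strong convergence when the $Z_N$ are infinitely divisible \cite[Th.~3.10]{JKN}. Classically, the infinitely divisible case settles the general one. Here it does not. Kowalski, Najnudel and Nikeghbali \cite[\S2.2]{KNN} showed that sums of i.i.d.\ variables whose first moments are Gaussian give limits $\exp(c(iu)^k)$ for every $k\geq3$. For instance, the sum of $N$ random signs, divided by $N^{1/4}$, gives
\begin{equation}\label{signs}
e^{u^2\sqrt N/2}\cos(uN^{-1/4})^N\to e^{-u^4/12},
\end{equation}
and we will see that no infinitely divisible sequence has this limit. There is also an example with the opposite sign: the difference of two independent Poisson variables of mean $N^4/2$, divided by $N$, gives
\begin{equation}\label{poisson}
e^{u^2N^2/2}\exp\bigl(N^4(\cos(u/N)-1)\bigr)\to e^{u^4/24}.
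\end{equation}
These variables are infinitely divisible, yet they violate the conditions of \cite[Th.~3.10]{JKN} (see Remark~\ref{rem-gap}). Later work, such as \cite{FMN}, has provided many sufficient conditions and applications, but we know of no necessary and sufficient condition for general sums.

Our aim is to give one. Say that an array of uniformly small independent summands has \emph{finite order} if its truncated variances $v_{Nj}$ satisfy
$$
\sup_N\sum_jv_{Nj}^p<\infty
$$
for some $p$, however large. The classical theory is the case $p=1$, and infinitely divisible variables can be split so that any $p>1$ works. The main result, Theorem~\ref{thm-main}, states that \emph{the row sums of an array of finite order converge in the mod-Gaussian sense if and only if the sum of the laws of the summands converges away from $0$ and, for each $k\geq3$, the sum of their $k$-th truncated cumulants converges}. No moments are assumed, and the convergence is automatically strong.

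One would like this statement for all arrays. That is false, and finite order is the exact boundary: if the powers $t^p$ are replaced by any non-decreasing function which is not bounded below by a power near $0$, then tails, cumulants and limiting function can be prescribed independently of one another (Theorem~\ref{thm-univ}).

Section~\ref{sec-general} contains the tools. The essential one is an a priori bound showing that, in finite order, cancellation between the cumulants of different summands cannot conceal a large high moment. In Section~\ref{sec-limit} we prove the criterion, its forms for infinitely divisible laws and for series, and its optimality. We also find the exact set of limiting functions for each real $p>1$. Section~\ref{sec-ex} treats classical schemes in which nothing need be assumed about the order. In particular, the third moment condition for logarithmic means is replaced by a necessary and sufficient one, and all domains of attraction are determined.

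\begin{rem}
Several ideas are borrowed. Removing the polynomial part of an exponent to expose a positive measure goes back to the proofs of the L\'evy--Khintchine formula, and is used in \cite{JKN}. Exponents like \eqref{Psi} below occur in the theory of conditionally positive definite functions \cite[Ch.~II, \S4]{GV}. The proof of Theorem~\ref{thm-univ} refines the argument of \cite[\S2.2]{KNN}, where moment matching and polynomial approximation show that every continuous Hermitian $\Phi$ with $\Phi(0)=1$ is a limiting function of some sequence.
\end{rem}

\textbf{Notation.} We write $\nu(f)=\int f\,d\nu$, and $\kappa_k(Y)$ for the $k$-th cumulant of $Y$. A function is \emph{Hermitian} if $f(-u)=\overline{f(u)}$. Throughout,
$$
h(x)=\max(-1,\min(x,1)),\qquad
R_n(u,x)=e^{iux}-\sum_{k=0}^n\frac{(iuh(x))^k}{k!},
$$
so that $R_n(u,x)=O(|h(x)|^{n+1})$ for bounded $u$. We say that $\nu_N\to\nu$ \emph{away from $0$} if $\nu$ is a measure on $\RR\setminus\{0\}$, finite outside each neighborhood of $0$, and $\nu_N(f)\to\nu(f)$ for all bounded continuous $f$ vanishing near $0$. We say that \eqref{M} \emph{holds locally} if it holds on a neighborhood of $0$, for some parameters and some $\Phi$ continuous at $0$. Constants count as Gaussian variables.

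\section{General properties of null arrays}\label{sec-general}

\subsection{Centering and order}

Call $X$ \emph{$h$-centered} if $\E h(X)=0$, and in that case put
$$
w_r=w_r(X)=\E|h(X)|^r,\qquad v=v(X)=w_2(X).
$$
Every variable has an $h$-centered translate, by the intermediate value theorem. Translations only affect $\beta_N$ in \eqref{M}, so this normalization costs nothing.

\begin{lem}\label{lem-center}
\emph{(1)} If $e=\E h(X)^2\leq1/25$, there is a unique $a$ such that $X-a$ is $h$-centered, and we have $|a|\leq2\sqrt e$ and $v(X-a)\leq9e$.

\emph{(2)} Let $p>1$ and $\eps>0$. Up to translation, every infinitely divisible law is the law of a finite sum of i.i.d.\ $h$-centered variables $X_j$ with $\sum v(X_j)^p\leq\eps$.
\end{lem}

\begin{proof}
(1) We have $\Prob(|X|\leq1/2)\geq1/2$, so the non-increasing function $a\mapsto\E h(X-a)$ has slope at most $-1/2$ on $[-1/2,1/2]$. Its modulus at $0$ is at most $\sqrt e\leq1/5$. This locates its zero, and the last bound follows because $h$ is $1$-Lipschitz.

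(2) Let $e^{\psi}$ be the characteristic function, and let $X$ correspond to $e^{\psi/k}$. Since $h(x)^2\leq C\int_0^1(1-\cos ux)\,du$, we have $\E h(X)^2=O(1/k)$. Apply (1) and take $k$ large.
\end{proof}

\begin{defn}
An \emph{array} is a family $(X_{Nj})_{1\leq j\leq k_N}$ of $h$-centered variables, independent for each $N$. We put $Z_N=\sum_jX_{Nj}$ and $v_{Nj}=v(X_{Nj})$. The array is \emph{null} if $\max_jv_{Nj}\to0$. It \emph{has order $p$} if $\sup_N\sum_jv_{Nj}^p<\infty$, and \emph{finite order} if this holds for some $p$.
\end{defn}

By the lemma, summands which tend to $0$ in probability, uniformly in $j$, form a null array once they are centered. An array of order $p$ has every larger order. The order is finite, for instance, if $\max_jv_{Nj}\leq(\sum_jv_{Nj})^{-\delta}$ for some $\delta>0$. Our criterion will involve
$$
\nu_N=\sum_j\Prob(X_{Nj}\in\cdot\,),\qquad K_{N,k}=\sum_j\kappa_k(h(X_{Nj})).
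$$
When an integer $m\geq2$ has been fixed, we also write
$$
V_N=\sum_jv_{Nj}^m,\qquad W_N=\sum_jw_{2m}(X_{Nj})=\nu_N(h^{2m}).
$$

\subsection{Expansion in truncated cumulants}

\begin{lem}\label{lem-exp}
Let $X$ be $h$-centered, with characteristic function $\phi$.

\emph{(1)} For $k\geq4$, we have $\kappa_k(h(X))=\E h(X)^k+O_k(vw_{k-2})$.

\emph{(2)} For $n\geq3$ and $A>0$ there is $v_0(n,A)>0$ such that, if $v\leq v_0(n,A)$ and $|u|\leq A$, then $|\phi(u)-1|\leq1/2$ and
\begin{equation}\label{exp}
\log\phi(u)=\sum_{k=2}^n\kappa_k(h(X))\frac{(iu)^k}{k!}+\E R_n(u,X)+O_{n,A}(vw_{n-1}).
\end{equation}
\end{lem}

\begin{proof}
Let $l\geq2$, and let $k_1,\ldots,k_l\geq2$ have sum $d$. By H\"older's inequality and the convexity of $r\mapsto\log w_r$,
\begin{equation}\label{prod}
w_{k_1}\cdots w_{k_l}\leq w_{k_1}w_{d-k_1}\leq vw_{d-2}.
\end{equation}
As $\E h(X)=0$, the expression of cumulants in terms of moments gives (1).

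For (2), write $\phi=1+P+r$, with $P=\sum_{k=2}^n\E h(X)^k(iu)^k/k!=O(v)$ and $r=\E R_n(u,X)=O(w_{n+1})=O(v)$. For small $v$,
$$
\log\phi=\sum_{l=1}^n\frac{(-1)^{l-1}}{l}P^l+r+O(v^{n+1}+vw_{n+1}).
$$
The error is $O(vw_{n-1})$, because $w_r$ decreases with $r$ and $v^{(n-1)/2}\leq w_{n-1}$. In the sum over $l$, the terms of degree at most $n$ in $u$ form the polynomial in \eqref{exp}, by the definition of cumulants. Those of higher degree come from $l\geq2$, and are $O(vw_{n-1})$ by \eqref{prod}.
\end{proof}

We will take $n=2m-1$ or $n=2m$. In these two cases H\"older's inequality bounds the errors as follows:
\begin{equation}\label{holder}
\sum_jv_{Nj}w_{2m-2}(X_{Nj})\leq V_N^{1/m}W_N^{1-1/m},\qquad
vw_{2m-1}\leq\sqrt v\,w_{2m}.
\end{equation}

\subsection{Finite differences}

Let $D_tf(u)=2f(u)-f(u+t)-f(u-t)$. The operator $D_t^m$ annihilates polynomials of degree less than $2m$, maps $(iu)^{2m}/(2m)!$ to $t^{2m}$, and multiplies $e^{iux}$ by $(2-2\cos tx)^m$. We first apply it to the functions
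\begin{equation}\label{Psi}
\Psi(u)=\sum_{k=1}^{2m}c_k\frac{(iu)^k}{k!}+\int R_{2m}(u,x)\,\nu(dx),
\end{equation}
where the $c_k$ are real and $\nu$ is a positive measure on $\RR\setminus\{0\}$ with $\nu(h^{2m})<\infty$.

\begin{lem}\label{lem-formal}
\emph{(1)} The function \eqref{Psi} determines $\nu$ and the $c_k$.

\emph{(2)} Suppose that $\nu_N\to\nu$ away from $0$ and that $\nu_N(h^{2m})$ is bounded. Then $\nu(h^{2m})<\infty$, we have $\nu_N(h^k)\to\nu(h^k)$ for $k>2m$, and $\nu_N(R_{2m}(u,\cdot))\to\nu(R_{2m}(u,\cdot))$ locally uniformly in $u$.

\emph{(3)} Let $Q_N$ be Hermitian polynomials of bounded degree with $Q_N(0)=0$. If $e^{Q_N(u)}$ has a finite non-zero limit for every $u$ near $0$, then the coefficients of $Q_N$ converge.
\end{lem}

\begin{proof}
(1) The function $D_t^{m+1}\Psi$ is the Fourier transform of the finite measure $(2-2\cos tx)^{m+1}\nu(dx)$. The values $t=1$ and $t=\sqrt2$ determine $\nu$, and then the polynomial is determined.

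(2) Let $\chi:\RR\to[0,1]$ be continuous, equal to $0$ for $|x|\leq\eps$ and to $1$ for $|x|\geq2\eps$. The finite measures $\chi\nu_N$ converge weakly to $\chi\nu$, so their Fourier transforms converge locally uniformly. Also $\nu(\chi h^{2m})\leq\sup\nu_N(h^{2m})$, whence $\nu(h^{2m})<\infty$. In the remaining assertions, the contribution of $1-\chi$ is $O(\eps)$, uniformly in $N$.

(3) The polynomials $\Reel Q_N$ converge pointwise on an interval $J$ around $0$, hence coefficientwise. With $P_N=\Imag Q_N$, the functions $e^{iP_N}$ then converge on $J$ to a function $f$ of modulus $1$. If the coefficients of $P_N$ were unbounded, van der Corput's lemma \cite[Ch.~VIII]{St} would give a subsequence along which $\int_Ie^{iP_N}\to0$ for every interval $I\subset J$. Then $\int_If=0$ for all $I$, which is absurd. So $(P_N)$ is bounded. Two of its limit points differ by a polynomial which vanishes at $0$ and maps $J$ into $2\pi\mathbb{Z}$, so they are equal.
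\end{proof}

Here is the a priori bound. It does not require finite order.

\begin{prop}\label{prop-apriori}
Let $m\geq2$, and consider an array with $\max_jv_{Nj}\leq v_0(2m-1,1)$ for large $N$. If \eqref{M} holds locally, then $W_N=O(1+V_N)$.
\end{prop}

\begin{proof}
Choose $0<\delta\leq1$ such that \eqref{M} holds and $|\Phi|\geq1/2$ on $[-\delta,\delta]$. For $N\geq N_0$, say, the functions
\begin{equation}\label{FN}
F_N(u)=\log|\E e^{iuZ_N}|+\gamma_Nu^2/2
\end{equation}
are continuous on this interval, and they converge pointwise to $\log|\Phi|$. Sum \eqref{exp} over $j$ with $n=2m-1$, take real parts and apply $D_t^m$. All polynomial terms disappear, and \eqref{holder} leaves
\begin{equation}\label{diff}
D_t^mF_N(0)=\int(2-2\cos tx)^m\,\nu_N(dx)+O\bigl(V_N^{1/m}W_N^{1-1/m}\bigr)
\end{equation}
uniformly for $0\leq t\leq\delta/m$.

The closed sets $\{t:\sup_{N\geq N_0}|D_t^mF_N(0)|\leq B\}$, for $B=1,2,\ldots$, cover $[0,\delta/m]$. By Baire's theorem, one of them contains an interval $I$ of positive length. The function $x\mapsto\int_I(2-2\cos tx)^mdt$ is continuous, positive for $x\neq0$, and asymptotic to a positive multiple of $x^{2m}$ at $0$. By Jensen's inequality it stays away from $0$ at infinity. It is therefore at least $c\,h(x)^{2m}$ with $c>0$, and integrating \eqref{diff} over $I$ gives
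$$
cW_N\leq B+CV_N^{1/m}W_N^{1-1/m}.
$$
Young's inequality concludes the proof.
\end{proof}

\section{Limit theorems for independent summands}\label{sec-limit}

\subsection{The criterion for arrays of finite order}

\begin{thm}\label{thm-main}
Consider a null array of order $m$, where $m\geq2$ is an integer. The following are equivalent:

\emph{(1)} $(Z_N)$ converges in the mod-Gaussian sense;

\emph{(2)} $(Z_N)$ converges strongly in the mod-Gaussian sense;

\emph{(3)} $\nu_N$ converges away from $0$ to a measure $\nu$, and $K_{N,k}$ has a finite limit $c_k$ for $3\leq k\leq2m$.

In this case $\nu(h^{2m})<\infty$, and $K_{N,k}$ converges for every $k\geq3$. With the parameters $(0,\sum_jv_{Nj})$, the limiting function is $e^\Psi$, where $\Psi$ is given by \eqref{Psi} with $c_1=c_2=0$.
\end{thm}

\begin{proof}
Let $\phi_{Nj}$ be the characteristic function of $X_{Nj}$. If $W_N$ is bounded, then \eqref{exp} with $n=2m$ and the second part of \eqref{holder} give
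\begin{equation}\label{rowexp}
\sum_j\log\phi_{Nj}(u)=\sum_{k=2}^{2m}K_{N,k}\frac{(iu)^k}{k!}+\nu_N(R_{2m}(u,\cdot))+o(1)
\end{equation}
locally uniformly in $u$, because the array is null. Note that $K_{N,2}=\sum_jv_{Nj}$.

(a) Assume (3). By Lemma~\ref{lem-exp}(1) and \eqref{holder}, we have $K_{N,2m}=W_N+O(W_N^{1-1/m})$, so $W_N$ is bounded. Then \eqref{rowexp} and Lemma~\ref{lem-formal}(2) give (2), with the stated limit. For $k>2m$ we have $vw_{k-2}\leq\sqrt v\,w_{2m}$, whence $K_{N,k}=\nu_N(h^k)+o(1)\to\nu(h^k)$. Of course (2) implies (1).

(b) Assume (1), with parameters $(\beta_N,\gamma_N)$ and limit $\Phi$. By Proposition~\ref{prop-apriori}, $W_N$ is bounded. We claim that the measures $h^{2m}\nu_N$ are tight. For every small $t\geq0$, \eqref{rowexp} gives
$$
g_N(t):=\int(2-2\cos tx)^{m+1}\nu_N(dx)=D_t^{m+1}F_N(0)+o(1)\to g(t),
$$
where $g(t)=(D_t^{m+1}\log|\Phi|)(0)$ tends to $0$ with $t$. Moreover $g_N(t)=O(W_N)$ uniformly for $0\leq t\leq1$. If $|x|\geq2/\tau$, the mean of $(2-2\cos tx)^{m+1}$ over $0\leq t\leq\tau$ is at least $1$, by Jensen's inequality. By dominated convergence, for small $\tau$,
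$$
\limsup_N\nu_N(|x|\geq2/\tau)\leq\frac1\tau\int_0^\tau g(t)\,dt.
$$
The right side tends to $0$ with $\tau$, which proves the claim.

Thus every subsequence has a further subsequence along which $\nu_N$ converges away from $0$, say to $\nu$. Put
$$
Q_N(u)=-iu\beta_N+\gamma_Nu^2/2+\sum_{k=2}^{2m}K_{N,k}\frac{(iu)^k}{k!}.
$$
Along this subsequence, \eqref{rowexp} and Lemma~\ref{lem-formal}(2) show that $e^{Q_N(u)}$ tends to $\Phi(u)\exp(-\nu(R_{2m}(u,\cdot)))$ for all $u$. This is non-zero near $0$, so the coefficients of $Q_N$ converge by Lemma~\ref{lem-formal}(3). Hence $\Phi=e^\Psi$ on $\RR$, with $\Psi$ of the form \eqref{Psi} and $c_k=\lim K_{N,k}$ for $k\geq3$. As $\Psi$ is continuous and vanishes at $0$, it is determined by $\Phi$. By Lemma~\ref{lem-formal}(1), neither $\nu$ nor the $c_k$ depend on the subsequence, and (3) follows.
\end{proof}

The proof also shows that a different choice of parameters changes only $c_1$ and $c_2$.

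\subsection{The infinitely divisible case}

Now let $Z_N$ be infinitely divisible, with characteristic function
$$
\exp\Bigl(iub_N-\sigma_Nu^2/2+\int R_1(u,x)\,\nu_N(dx)\Bigr),
$$
so that $\nu_N$ denotes here the L\'evy measure. By Lemma~\ref{lem-center}(2), this is a special case of Theorem~\ref{thm-main} with $m=2$. In terms of the triplets, the result is as follows.

\begin{thm}\label{thm-id}
The sequence $(Z_N)$ converges in the mod-Gaussian sense if and only if $\nu_N(h^3)$ has a finite limit $c_3$ and the measures $h^4\nu_N$ converge weakly to a finite measure $M$ on $\RR$. The convergence is then strong. If $M=a\delta_0+h^4\nu$, the limiting function for the parameters $(b_N,\sigma_N+\nu_N(h^2))$ is
$$
\exp\Bigl(-ic_3\frac{u^3}{6}+a\frac{u^4}{24}+\int R_3(u,x)\,\nu(dx)\Bigr).
$$
\end{thm}

\begin{proof}
Take $m=2$, $K_{N,2}=\sigma_N+\nu_N(h^2)$ and $K_{N,k}=\nu_N(h^k)$ for $k=3,4$. Then \eqref{diff} and \eqref{rowexp} hold for the exponent of $Z_N-b_N$ with no error terms. The proof of Proposition~\ref{prop-apriori} shows that $\nu_N(h^4)$ is bounded whenever \eqref{M} holds locally, and the proof of Theorem~\ref{thm-main} applies unchanged. Finally, $h^4\nu_N$ converges weakly if and only if its total mass converges and $\nu_N$ converges away from $0$, and then $c_4=a+\nu(h^4)$.
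\end{proof}

\begin{rem}\label{rem-gap}
The conditions of \cite[Th.~3.10]{JKN} describe the case $a=0$. They are sufficient, but they are not necessary as asserted there. Indeed, in \eqref{poisson} we have $\nu_N=\frac12N^4(\delta_{1/N}+\delta_{-1/N})$, so $\nu_N\to0$ away from $0$, while $\nu_N(h^4)=1$. The proof in \cite{JKN} overlooks a possible atom at $0$ in a weak limit. The equivalence of ordinary and strong convergence is not considered there.
\end{rem}

\subsection{Series of independent variables}

The same tools give a counterpart of Kolmogorov's three series theorem.

\begin{thm}\label{thm-series}
Let $(X_n)$ be independent and $h$-centered, with $\sum v(X_n)^m<\infty$ for some integer $m\geq2$. Then $X_1+\cdots+X_N$ converges in the mod-Gaussian sense if and only if the series $\sum_n\kappa_k(h(X_n))$ converges for each $3\leq k\leq2m$. The convergence is then strong.
\end{thm}

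\begin{proof}
Each of the two conditions implies $\sum w_{2m}(X_n)<\infty$. For the second, argue as in part (a) above. For the first, deleting finitely many terms preserves the local validity of \eqref{M}, and then Proposition~\ref{prop-apriori} applies. By \eqref{exp}, for $|u|\leq A$ and $n\geq n_0(A)$,
$$
\log\E e^{iuX_n}=\sum_{k=2}^{2m}\kappa_k(h(X_n))\frac{(iu)^k}{k!}+O(w_{2m}(X_n)).
$$
The errors form a uniformly convergent series. This proves sufficiency, and necessity follows from Lemma~\ref{lem-formal}(3).
\end{proof}

\begin{example}
Let $(U_p)$ be independent and uniform on the unit circle, indexed by the primes, and let $\sigma>0$. Then $\sum_{p\leq N}\log|1-U_pp^{-\sigma}|^{-2}$ converges in the mod-Gaussian sense if and only if $\sigma>1/4$. Indeed, with $r=p^{-\sigma}$, the summand is $2\sum_{l\geq1}r^l\Reel(U_p^l)/l$. It has mean $0$ and size $O(r)$, and its cumulants satisfy $\kappa_3=O(r^4)$, $\kappa_4\sim-6r^4$ and $\kappa_k=O(r^k)$. The case $\sigma=1/2$ is treated in \cite[\S4.1]{JKN}.
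\end{example}

\subsection{The limiting functions}

For $m\geq2$, define
$$
\rho_m=-\inf\{\kappa_{2m}(Y):\ Y\text{ bounded},\ \E Y=0,\ \E Y^2=1\}.
$$
After scaling, Lemma~\ref{lem-exp}(1) gives $\kappa_{2m}(Y)\geq w-Cw^{1-1/m}$ with $w=\E Y^{2m}$, so $\rho_m$ is finite. Recall that the Gauss--Hermite rule with $m$ nodes is a probability measure, charging each zero of the monic Hermite polynomial $H_m$, whose moments of order less than $2m$ are standard Gaussian. It gives $H_m^2$ the integral $0$ instead of $m!$, so its $2m$-th cumulant is $-m!$. Thus $\rho_m\geq m!$. Clearly $\rho_2=2$.

\begin{thm}\label{thm-limits}
Let $m\geq2$ be an integer. For $\Psi$ of the form \eqref{Psi}, put $a=c_{2m}-\nu(h^{2m})$.

\emph{(1)} For $s\geq0$, the limiting functions of null arrays with $\limsup\sum_jv_{Nj}^m\leq s$ are exactly the $e^\Psi$ with $a\geq-\rho_ms$.

\emph{(2)} For $m-1<p<m$, the limiting functions of null arrays of order $p$ are exactly the $e^\Psi$ with $a\geq0$. For $m=2$, these are also exactly the limiting functions of infinitely divisible sequences.
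\end{thm}

So the set of limits changes only at integer orders, and \eqref{signs} is extremal for $m=2$, $s=1$. The construction uses the following lemma.

\begin{lem}\label{lem-GH}
Let $n\geq3$, $0<\eta<1$ and $q_3,\ldots,q_n\in\RR$. For all small $\sigma>0$, with $L=\lfloor\sigma^{-n-\eta}\rfloor$, there is a variable $X$ with mean $0$ and variance $\sigma^2$ such that $|X|\leq C_n\sigma$ and $L\kappa_k(X)=q_k$ for $3\leq k\leq n$. As $\sigma\to0$, locally uniformly in $u$,
$$
L\bigl(\log\E e^{iuX}+\sigma^2u^2/2\bigr)\to\sum_{k=3}^nq_k\frac{(iu)^k}{k!}.
$$
\end{lem}

\begin{proof}
Take the Gauss--Hermite rule with $n+1$ nodes. Its weights are positive, and the linear map from weights on these nodes to moments of order $0,\ldots,n$ is invertible. Hence every vector near $(0,1,0,\ldots,0)$ consists of the first $n$ cumulants of a variable $Y$ carried by the nodes. Since $q_k/(L\sigma^k)\to0$, we can choose $Y$ with mean $0$, variance $1$ and $\kappa_k(Y)=q_k/(L\sigma^k)$, and set $X=\sigma Y$. The limit follows from \eqref{exp}, as $L\sigma^{n+1}\to0$.
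\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limits}]
(a) We prove the lower bounds for $a$. For $0<\eps<1$, let $h_\eps(x)=\eps h(x/\eps)$. If $X$ is $h$-centered, the moments of positive order of $h(X)$ and $h_\eps(X)$ have modulus at most $\sqrt v$, and corresponding moments differ by at most $\Prob(|X|>\eps)$. Therefore
$$
\kappa_{2m}(h(X))=\kappa_{2m}(h_\eps(X))+\E(h^{2m}-h_\eps^{2m})(X)+O\bigl(\sqrt v\,\Prob(|X|>\eps)\bigr).
$$
The first term on the right is at least $-\rho_mv^m$. Summing over a row and using Theorem~\ref{thm-main}, we get $c_{2m}\geq-\rho_ms+\nu(h^{2m}-h_\eps^{2m})$. Letting $\eps\to0$ gives $a\geq-\rho_ms$. For a null array of order $p<m$ we can take $s=0$. Infinitely divisible sequences are covered by Theorem~\ref{thm-id}.

(b) Let $\Psi$ satisfy $a\geq-\rho_ms$, and fix $p\in(m-1,m)$. We build the $N$-th row from three independent blocks.

The first block is present only if $a<0$. Choose $Y$ as in the definition of $\rho_m$, with $\kappa_{2m}(Y)\leq-\rho_m+1/N$, and take $L$ copies of $\sigma Y$, where $L\sigma^{2m}=|a|/\rho_m\leq s$. For large $L$ we have $|\sigma Y|\leq1/N$, and by \eqref{exp} the exponent of the block is within $1/N$ of its Taylor polynomial of degree $2m$ on $[-N,N]$. The $2m$-th cumulant of the block tends to $a$. Let $e_N$ be its cumulant of order $2m-1$, with $e_N=0$ if the block is absent.

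The second block is the sum of a Gaussian variable of variance $|c_2|$ and an independent compound Poisson variable with L\'evy measure
$$
\lambda_N=\mathbf 1_{|x|>1/N}\,\nu+\max(a,0)N^{2m}\delta_{1/N}+t_N\delta_{x_N}.
$$
We choose $t_N\geq0$ and $0<|x_N|\leq1/N$ so that $\lambda_N(h^{2m-1})=c_{2m-1}-e_N$ and $t_Nx_N^{2m}\leq1/N$. This is possible, since $tx^{2m-1}$ can take any real value with $|x|$ arbitrarily small. The compound Poisson exponent is
$$
\sum_{k=1}^{2m}\lambda_N(h^k)\frac{(iu)^k}{k!}+\lambda_N(R_{2m}(u,\cdot)).
$$
Here $\lambda_N(h^{2m})\to\nu(h^{2m})+\max(a,0)$, and the last term tends to $\nu(R_{2m}(u,\cdot))$. By Lemma~\ref{lem-center}(2), we split the block into summands with $\sum v^p\leq1/N$.

The third block is present only if $m\geq3$. It is given by Lemma~\ref{lem-GH} with $n=2m-2$ and $\eta<2p-n$, the $q_k$ being chosen so that the total coefficient of $(iu)^k/k!$ is $c_k$ for $3\leq k\leq2m-2$. For small $\sigma$, this block has $\sum v^p\leq1/N$, and its error on $[-N,N]$ is at most $1/N$.

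The resulting array is null. Choose $\beta_N$ and $\gamma_N$ so that the first two coefficients become $c_1$ and $c_2$; the Gaussian variable ensures that $\gamma_N\geq0$. Then \eqref{M} holds with $\Phi=e^\Psi$, and the required bound on the variances holds in both cases. If $m=2$ and $a\geq0$, only the second block is present, so $Z_N$ is infinitely divisible.
\end{proof}

\subsection{Arrays of infinite order}

Let $\omega:[0,1]\to[0,\infty)$ be non-decreasing. If $\liminf_{t\to0}\omega(t)/t^m>0$ for some $m$, then Theorem~\ref{thm-main} applies to all null arrays for which $\sum_j\omega(v_{Nj})$ is bounded. For every other $\omega$, it fails in the following strong sense.

\begin{thm}\label{thm-univ}
Assume that $\liminf_{t\to0}\omega(t)/t^m=0$ for every $m$. For each $N\geq3$, choose arbitrarily a continuous Hermitian function $\Phi_N$ with $\Phi_N(0)=1$, real numbers $c_{N,3},\ldots,c_{N,N}$, and a finite symmetric measure $\lambda_N$ on $\{|x|\geq1\}$. There is a null array with $\sum_j\omega(v_{Nj})\to0$ such that $\nu_N=\lambda_N$ outside $[-1/N,1/N]$, $K_{N,k}=c_{N,k}$ for $3\leq k\leq N$, and
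$$
\sup_{|u|\leq N}\bigl|e^{u^2K_{N,2}/2}\E[e^{iuZ_N}]-\Phi_N(u)\bigr|\leq1/N.
$$
If $\lambda_N=0$, the $N$-th row can be taken i.i.d.
\end{thm}

\begin{proof}
Fix $N$, and let $\Lambda$ be the mass of $\lambda_N$. If $\Lambda>0$, choose $0<t\leq1/N$ with $(\Lambda+1)\omega(t)/t\leq1/N$, and begin the row with $J=\lceil\Lambda/t\rceil$ variables of law $(1-\Lambda/J)\delta_0+\lambda_N/J$. They are $h$-centered with $v\leq t$, they contribute at most $1/N$ to $\sum\omega(v)$, and their characteristic function is positive. Write that of their sum as $\exp(f(u)-\Lambda u^2/2)$, with $f$ real, and let $d_k$ be their contribution to $K_{N,k}$. If $\Lambda=0$, put $f=0$ and $d_k=0$.

On $[0,N]$, approximate $\Phi_N$ by a polygonal path which starts at $1$ and avoids $0$. Taking a logarithm and extending by symmetry, we find a continuous Hermitian $g$ with $g(0)=0$ and $|e^g-\Phi_N|\leq1/(2N)$ on $[-N,N]$. By the Stone--Weierstrass theorem, the polynomials divisible by $u^{N+1}$ are dense among continuous functions on $[-N,N]$ vanishing at $0$. After symmetrizing, we can therefore approximate $g-f$ as closely as we wish by a polynomial
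$$
\sum_{k=3}^nq_k\frac{(iu)^k}{k!},\qquad n\geq N,\quad q_k\in\RR,\quad q_k=c_{N,k}-d_k\ \text{ for }k\leq N.
$$
Complete the row with the $L$ variables given by Lemma~\ref{lem-GH} for $\eta=1/2$. We have $L\omega(\sigma^2)\leq\omega(\sigma^2)/\sigma^{2n}$, which is at most $1/N$ for some arbitrarily small values of $\sigma$. Any small enough such value meets all the requirements.
\end{proof}

Taking $\Phi_N=1$ and divergent data shows that, without finite order, no part of condition (3) of Theorem~\ref{thm-main} is necessary. Taking zero data, with $\Phi_N$ alternately $1$ and $e^{u^4}$, shows that the condition is not sufficient, even if it is imposed for every $k\geq3$. Taking $\Phi_N\to1$ pointwise but not locally uniformly shows that (1) no longer implies (2).

\section{Some classical schemes}\label{sec-ex}

The i.i.d.\ rows just constructed consist of variables which are themselves almost Gaussian. We now show that this is unavoidable, and that in the usual schemes the criterion holds with no assumption on the order.

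\subsection{Weighted sums and identically distributed rows}

\begin{prop}\label{prop-auto}
A null array whose sums converge in the mod-Gaussian sense has finite order in each of the following cases:

\emph{(1)} $X_{Nj}$ is a translate of $a_{Nj}\xi_j$, where the $\xi_j$ are independent copies of a fixed non-Gaussian variable $\xi$, and $\max_j|a_{Nj}|\to0$;

\emph{(2)} the rows are i.i.d., $v_{N1}>0$, and no subsequence of $X_{N1}/\sqrt{v_{N1}}$ converges in law to $\mathcal N(0,1)$.
\end{prop}

\begin{proof}
If a variable has all moments and $\kappa_{2m}=0$ for every $m\geq2$, its symmetrization has Gaussian moments and so is Gaussian. The variable is then Gaussian, by Cram\'er's theorem \cite[XV.8]{Fe}. We use this in both parts.

(1) There is $m\geq2$ such that either $\E\xi^{2m}<\infty$ and $\kappa_{2m}(\xi)\neq0$, or $\E\xi^{2m}=\infty$. In the first case, for a fixed small $t>0$ and $F_N$ as in \eqref{FN}, Taylor's formula gives
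$$
D_t^mF_N(0)=(\kappa_{2m}(\xi)+o(1))\,t^{2m}\sum_ja_{Nj}^{2m}.
$$
The left side is bounded, and $v_{Nj}\leq9a_{Nj}^2\E\xi^2$ for large $N$. So the array has order $m$.

In the second case, let $X_a$ be the $h$-centered translate of $a\xi$. We claim that
\begin{equation}\label{heavy}
v(X_a)^m=o(w_{2m}(X_a))\qquad\text{as }a\to0.
\end{equation}
Otherwise the variables $h(X_a)/\sqrt{v(X_a)}$, which have mean $0$ and variance $1$, have bounded $2m$-th moments along a sequence $a\to0$. A subsequence converges in law to a variable $U$ with variance $1$ and $\E U^{2m}<\infty$. Since $\Prob(|X_a|>1)\to0$, the affine images $X_a/\sqrt{v(X_a)}$ of $\xi$ have the same limit. By convergence of types, $U$ is distributed as a non-constant affine image of $\xi$, a contradiction. Now \eqref{heavy} gives $V_N=o(W_N)$, so $W_N$ and $V_N$ are bounded by Proposition~\ref{prop-apriori}.

(2) If the order is not finite, there is a subsequence along which $k_Nv_{N1}^m\to\infty$ for every $m$. Along it, Proposition~\ref{prop-apriori} shows that each moment of $U_N=h(X_{N1})/\sqrt{v_{N1}}$ is bounded. For $m\geq2$ and a fixed small $t>0$, \eqref{exp} with $n=2m$ then gives
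$$
D_t^mF_N(0)=k_Nv_{N1}^m\bigl(t^{2m}\kappa_{2m}(U_N)+O(\sqrt{v_{N1}})\bigr).
$$
The left side is bounded, so $\kappa_{2m}(U_N)\to0$. Every limit point of this subsequence of $(U_N)$ is therefore $\mathcal N(0,1)$. As $\Prob(|X_{N1}|>1)\to0$, this contradicts the assumption.
\end{proof}

\subsection{Logarithmic means}

Let $(X_i^n)_{1\leq i\leq n}$ be independent, with $X_i^n$ of law $\mu_n$, and put
$$
Z_N=\sum_{n=1}^N\frac{X_1^n+\cdots+X_n^n}{n}.
$$
For laws of mean $0$ and variance $1$, convergence is proved in \cite[Th.~3.1]{JKN} when $\sum n^{-2}\mu_n(|x|^3)<\infty$. The exact condition is the following.

\begin{thm}
\emph{(1)} If each $\mu_n$ has mean $0$ and variance $1$, then $(Z_N)$ converges in the mod-Gaussian sense if and only if both series
$$
\sum_nn\int\min\Bigl(\frac{x^4}{n^4},1\Bigr)\mu_n(dx),\qquad
\sum_n\frac1{n^2}\int_{|x|\leq n}x^3\mu_n(dx)
$$
converge. The convergence is then strong.

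\emph{(2)} If all $\mu_n$ are equal to an arbitrary law $\mu$, then $(Z_N)$ converges in the mod-Gaussian sense if and only if $\mu$ has finite variance.
\end{thm}

\begin{proof}
(1) The characteristic function of $\mu_n$ satisfies $|\phi_n(u/n)-1|\leq u^2/(2n^2)$. So the product $\prod_n(\phi_n(u/n)e^{1-\phi_n(u/n)})^n$ converges locally uniformly, and its value at $0$ is $1$. Let $Z_N'$ be compound Poisson with L\'evy measure $\lambda_N=\sum_{n\leq N}n\Prob(X_1^n/n\in\cdot\,)$. Then strong convergence of $(Z_N')$ implies that of $(Z_N)$, and convergence of $(Z_N)$ implies that \eqref{M} holds locally for $(Z_N')$.

In the latter case, $\lambda_N(h^4)$ is bounded, as noted in the proof of Theorem~\ref{thm-id}. Since $\lambda_N$ increases, $\lambda_N(R_3(u,\cdot))$ converges, and so does $\lambda_N(h^3)$ by Lemma~\ref{lem-formal}(3). Conversely, convergence of $\lambda_N(h^4)$ and $\lambda_N(h^3)$ gives strong convergence by Theorem~\ref{thm-id}. The $\lambda_N(h^4)$ are the partial sums of the first series. The increments of $\lambda_N(h^3)$ differ from the terms of the second by at most $n\mu_n(|x|>n)$, which is summable when the first series converges.

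(2) For finite non-zero variance, normalize $\mu$ and use (1), together with $\sum_nn\min(|x/n|^3,1)=O(1+x^2)$. Suppose now that the variance is infinite and that $(Z_N)$ converges. Center the summands and delete finitely many of them. By \eqref{heavy} with $m=2$, we have $V_N\leq\eps W_N+C_\eps$ for every $\eps>0$, so $W_N$ is bounded by Proposition~\ref{prop-apriori}. The centering constants tend to $0$, hence $\sum n\mu(|x|>2n)<\infty$. This means that the variance is finite, a contradiction.
\end{proof}

\subsection{Domains of attraction}

Let $S_n$ be the sum of $n$ independent copies of a variable $\xi$, with characteristic function $\phi$. Call a limiting function \emph{trivial} if it is the exponential of a polynomial of degree at most $2$.

\begin{thm}
There exist $b_n\to\infty$ such that $S_n/b_n$ converges in the mod-Gaussian sense to a non-trivial limit if and only if there are $\alpha>0$, a slowly varying function $\ell$, and constants $c_\pm\geq0$, $c_0\in\RR$, not all zero, such that:

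\emph{(1)} $x^\alpha\Prob(\pm\xi>x)/\ell(x)\to c_\pm$ as $x\to\infty$;

\emph{(2)} $\kappa_k(\xi)=0$ for all integers $3\leq k<\alpha$;

\emph{(3)} if $\alpha$ is an integer $\geq3$, then $C(x)/\ell(x)\to c_0$, where
$$
C(x)=\E[\xi^\alpha\mathbf 1_{|\xi|\leq x}]-\E G^\alpha
$$
and $G$ is Gaussian with the mean and variance of $\xi$; for other $\alpha$, $c_0=0$.

In this case, the convergence holds strongly whenever $b_n\to\infty$ and $n\ell(b_n)\sim b_n^\alpha$. The limit is $\exp(c_0(iu)^\alpha/\alpha!+\nu(T_u))$, the first term being omitted if $c_0=0$, where $\nu(\pm x>y)=c_\pm y^{-\alpha}$ for $y>0$ and
$$
T_u(x)=e^{iux}-\sum_{0\leq k<\alpha}\frac{(iux)^k}{k!}-\mathbf 1_{\alpha\in\mathbb Z}\,\mathbf 1_{|x|\leq1}\frac{(iux)^{\alpha}}{\alpha!}.
$$
\end{thm}

\begin{proof}
(a) Assume only (1), allowing $c_+=c_-=0$, and let $b_n\to\infty$ with $n\ell(b_n)\sim b_n^\alpha$. Then $n=b_n^{\alpha+o(1)}$. Put $r=\lfloor\alpha\rfloor$ and $\mu_k=\E\xi^k$ for $k<\alpha$. If $\alpha=r$, put also $\mu_r=\E[\xi^r\mathbf 1_{|\xi|\leq b_n}]$, which is $O(b_n^\eps)$ for every $\eps>0$. We have
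$$
\phi(u/b_n)=1+\sum_{k=1}^r\frac{\mu_k}{b_n^k}\frac{(iu)^k}{k!}+\E T_u(\xi/b_n).
$$
For some $\eps>0$ we have $T_u(x)=O(\min(|x|^{\alpha+\eps},|x|^{\alpha-\eps}))$. Hence (1) and Karamata's theorem \cite[VIII.9]{Fe} give $n\E T_u(\xi/b_n)\to\nu(T_u)$, locally uniformly in $u$. Let $\tilde\kappa_1,\ldots,\tilde\kappa_r$ be the cumulants formally attached to $\mu_1,\ldots,\mu_r$. Taking logarithms and using $r+1>\alpha$, we obtain
$$
n\log\phi(u/b_n)=\sum_{k=1}^r\frac{n\tilde\kappa_k}{b_n^k}\frac{(iu)^k}{k!}+\nu(T_u)+o(1).
$$
By Lemma~\ref{lem-formal}(3), mod-Gaussian convergence holds if and only if $n\tilde\kappa_k/b_n^k$ converges for $3\leq k\leq r$. (If $r\geq2$, then $\tilde\kappa_2\geq0$ for large $n$, so we may take $\gamma_n=n\tilde\kappa_2/b_n^2$.) For $k<\alpha$ this is condition (2), since $n/b_n^k\to\infty$. Given (2), if $\alpha=r\geq3$, the moments of order less than $\alpha$ are those of $G$. Then $\tilde\kappa_\alpha=C(b_n)$, and the remaining condition is the convergence of $C(b_n)/\ell(b_n)$. This proves sufficiency and the formula for the limit, which is non-trivial by Lemma~\ref{lem-formal}(1).

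(b) Conversely, assume convergence to a non-trivial limit. Then $\xi$ is not Gaussian, so Proposition~\ref{prop-auto} and Theorem~\ref{thm-main} apply. The limit is $e^\Psi$ with $\Psi$ as in \eqref{Psi}, and $n\Prob(\xi/b_n\in\cdot\,)\to\nu$ away from $0$. We claim that there are $\alpha>0$ and a slowly varying $\ell$ with
\begin{equation}\label{rv}
b_{n+1}\sim b_n,\qquad n\ell(b_n)\sim b_n^\alpha.
\end{equation}
Note that the first relation allows us to write $x\sim b_{n(x)}$ as $x\to\infty$, with $n(x)\to\infty$.

If $\nu\neq0$, the convergence of $n\Prob(|\xi|>b_ny)$ implies that $\Prob(|\xi|>x)$ is regularly varying and that $\nu(|x|>y)=cy^{-\alpha}$ with $c>0$ \cite[VIII.8, Lemma~3]{Fe}. Here $\alpha>0$, because this quantity tends to $0$ as $y\to\infty$. Then \eqref{rv} holds with $\ell(x)=x^\alpha\Prob(|\xi|>x)/c$.

If $\nu=0$, then $\Psi$ is a polynomial, of degree $\alpha\geq3$ say. For small $t$, put $\chi(t)=|\sum_{l=0}^\alpha(-1)^l\binom\alpha l\log\phi(lt)|$. By \eqref{rowexp}, we have $n\chi(u/b_n)\to c|u|^\alpha$ locally uniformly, with $c>0$. Evaluating $n\chi$ and $(n+1)\chi$ at $1/\max(b_n,b_{n+1})$ shows that $b_{n+1}\sim b_n$. It follows that $\chi(u/x)/\chi(1/x)\to u^\alpha$ for $u>0$, so \eqref{rv} holds with $\ell(x)=x^\alpha\chi(1/x)/c$.

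In both cases $\nu$ has no atoms, and \eqref{rv} gives (1) with $c_\pm=\nu(\pm x>1)$. Part (a) now gives (2) and, for integral $\alpha\geq3$, the convergence of $C(b_n)/\ell(b_n)$. By (1), we have $C(x)-C(b_n)=o(\ell(x))$ when $x\sim b_n$, so (3) holds. The constants are not all zero, since the limit is non-trivial.
\end{proof}

\begin{rem}
For $\alpha<2$ this is the classical description of the stable domains of attraction. The sufficient condition of \cite[\S2.2]{KNN} is the case where $\alpha\geq3$ is an integer, $\ell=1$, and $\xi$ has a moment of order greater than $\alpha$. Symmetric signed stable measures of index $\alpha>2$, not an even integer, were obtained as generalized limits of sums by Smorodina and Faddeev \cite{SF}. Expansions related to part (a), for regularly varying densities, appear in \cite{LBBB}.
\end{rem}

\end{document}
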